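\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage[total={17cm,22cm},top=2.5cm,left=2.3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\En}{\mathcal{E}}
\DeclareMathOperator{\lip}{Lip}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Nearly isometric outer extensions]{Nearly isometric outer extensions of bi-Lipschitz maps in Hilbert and Euclidean spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X,Y$ be Hilbert spaces, $E$ any subset of $X$, and $f:E\to Y$ a map of distortion at most $D$. We prove that $f$ extends to a map from $X$ into a Hilbert space containing $Y$ with distortion at most $\cosh\mu(1/D)$, where $\mu$ is the modulus of the Gr\"otzsch ring. This number is smaller than $2D$. For $D=1+\varepsilon$ it is $1+O(1/\log^2(1/\varepsilon))$, which is the best possible order. If $X=\R^n$, finitely many additional dimensions suffice, at an arbitrarily small cost in the distortion. This solves a problem of Mahabadi, Makarychev, Makarychev and Razenshteyn, who obtained this order for maps of the real line.
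\end{abstract}

\maketitle

\section{Introduction and main results}

If $X,Y$ are real Hilbert spaces and $E\subset X$, Kirszbraun's theorem \cite{Kirszbraun} says that every Lipschitz map $f:E\to Y$ extends to $X$ with the same Lipschitz constant. Suppose now that $f$ satisfies a two-sided estimate
$$
\alpha\|x-y\|\leq\|f(x)-f(y)\|\leq\beta\|x-y\| \quad\text{for all}\quad x,y\in E,
$$
with $\alpha>0$. The least possible ratio $\beta/\alpha$ is the {\em distortion} of $f$ (we always assume that $E$ has at least two points). Such an estimate cannot in general be preserved by an extension with values in $Y$, however close to $1$ the distortion is. For $0<r<1$, the map
\begin{equation}\label{threepoints}
f:\{0,r,1\}\to\R,\qquad f(0)=0,\quad f(r)=-r,\quad f(1)=1,
\end{equation}
has distortion $(1+r)/(1-r)$ and has no continuous injective extension from $\R$ to $\R$. One can either restrict the class of sets $E$, as in \cite{ATV}, or enlarge the target. An {\em outer extension} of $f$ is a map $F:X\to Y\oplus Z$, where $Z$ is another Hilbert space and the sum is orthogonal, such that $F(x)=(f(x),0)$ for every $x\in E$.

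Bi-Lipschitz outer extensions always exist. This goes back to Alestalo and V\"ais\"al\"a \cite{AV}. Mahabadi, K.~Makarychev, Y.~Makarychev and Razenshteyn \cite{MMMR}, who were motivated by dimension reduction, proved that a map of distortion $D$ from a subset of $\R^n$ into $\R^m$ has an outer extension $\R^n\to\R^{m+n}$ of distortion at most $3D$. That bound does not tend to $1$ as $D\to 1$, and they obtained two further results for maps of distortion $1+\varepsilon$. Such a map can be extended to {\em one} more point with distortion $1+O(\sqrt{\varepsilon})$. If $n=m=1$, it has an outer extension $\R\to\R^2$ of distortion
\begin{equation}\label{order}
1+O\left(\frac{1}{\log^2(1/\varepsilon)}\right),
\end{equation}
and this order cannot be improved. They left open the problem of whether nearly isometric maps have such extensions in higher dimensions. As far as we know, no dimension-free bound tending to $1$ with $\varepsilon$ has been available for arbitrary sets $E$. Patching local isometries together does not seem to give one, since in high dimension a nearly isometric map of a ball can be far from every isometry \cite{Matouskova}.

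In this paper we prove that \eqref{order} holds in every dimension, finite or infinite, with an absolute constant. For $D>1$ put
\begin{equation}\label{defK}
K(D)=\cosh\mu(1/D),\qquad L(D)=\log\frac{D+1}{D-1},
\end{equation}
where $\mu$ is the Gr\"otzsch modulus, recalled in Section \ref{sectionhilbert}. Theorem \ref{mainhilbert} below states that {\em every map of distortion at most $D$ from a subset of a Hilbert space into a Hilbert space has an outer extension of distortion at most $K(D)$}. One has
\begin{equation}\label{boundsK}
K(D)<\cosh\frac{\pi^2}{2L(D)}\qquad\text{and}\qquad K(D)<2D .
\end{equation}
In the other direction, the map \eqref{threepoints} of distortion $D$ has no outer extension of distortion less than $\sqrt{1+\pi^2/L(D)^2}$; see Proposition \ref{lowerbound}. Hence, as $\varepsilon\to0$, the best bound valid for all maps of distortion $1+\varepsilon$ lies between
\begin{equation}\label{twoconstants}
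1+\frac{\pi^2/2+o(1)}{\log^2(1/\varepsilon)}\qquad\text{and}\qquad 1+\frac{\pi^4/8+o(1)}{\log^2(1/\varepsilon)} .
\end{equation}
The problem in \cite{MMMR} concerns finite-dimensional targets. In Theorem \ref{maineuclidean} we show that, when $X=\R^n$, any distortion larger than $K(D)$ can be achieved with $\dim Z<\infty$.

The plan of the proof resembles that in the work of Azagra, Le Gruyer and Mudarra \cite{ALM} on the $C^{1,1}$ extension of jets, which is also a two-sided problem. They add a quadratic term that makes the problem one-sided, solve the one-sided problem by a convex envelope with no loss in the constant, and subtract the quadratic term again. Our proof has three analogous steps, on the dual side. By a separation argument, an obstruction to outer extension is a quadratic energy $P-Q$ on a finite set, where $P$ and $Q$ are nonnegative weights on pairs of points. Adding $(1+t)Q$ produces the energy $P+tQ$, whose weights are nonnegative for $t\geq0$. For these values of $t$ the one-sided theory applies. It shows that the least energies $a(t)$ and $b(t)$ of the extensions of $f$ and of the identity satisfy $b\leq a\leq D^2b$. This step uses Kirszbraun's theorem, which can be derived from the formula of \cite{ALM}, and it is essential that no constant is lost.

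The subtraction is the new difficulty, since it means going from $t\geq0$ back to $t=-1$. We use the fact that $a$ and $b$ are rational functions which preserve the upper half-plane. If two such functions are close on $[0,\infty)$, they cannot have opposite signs on a long interval to the left of $0$ that is free of poles. A conformal estimate for the length of this interval gives \eqref{defK}.

Two of the ingredients are classical. Separation arguments of this type were used for Euclidean distortion by Linial, London and Rabinovich \cite{LLR}, and for Lipschitz extension by Ball \cite{Ball}. The half-plane property of least energies is well known in the theories of electrical networks and of two-phase composites; see \cite{Bergman, GP}.

\section{One-sided extensions and least energies on finite sets}\label{sectionenergies}

We start from the following result, in which $\conv(g)$ is the largest lower semicontinuous convex function below $g$.

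\begin{theorem}[{\cite[Theorem 3.4]{ALM}}]\label{jets}
Let $A$ be a nonempty subset of a Hilbert space $H$, let $M>0$, and let $v:A\to\R$, $G:A\to H$ satisfy
$$
v(y)\leq v(x)+\tfrac12\langle G(x)+G(y),y-x\rangle+\tfrac M4\|x-y\|^2-\tfrac1{4M}\|G(x)-G(y)\|^2
$$
for all $x,y\in A$. Put
$$
g(x)=\inf_{y\in A}\left\{v(y)+\langle G(y),x-y\rangle+\tfrac M2\|x-y\|^2\right\}+\tfrac M2\|x\|^2,\qquad V=\conv(g)-\tfrac M2\|\cdot\|^2 .
$$
Then $V\in C^{1,1}(H)$, $\lip(\nabla V)\leq M$, and $(V,\nabla V)=(v,G)$ on $A$.
\end{theorem}

As observed in \cite{ALM2}, this contains Kirszbraun's theorem. Indeed, let $T$ be an $M$-Lipschitz map from a subset $B$ of a Hilbert space $H_1$ into a Hilbert space $H_2$. Take $A=B\times\{0\}\subset H_1\oplus H_2$, $v=0$ and $G(x,0)=(0,T(x))$. The hypothesis of Theorem \ref{jets} then reads $\|T(x)-T(y)\|\leq M\|x-y\|$, and the $H_2$-component of $\nabla V(\cdot,0)$ is an $M$-Lipschitz extension of $T$ to $H_1$.

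For the rest of this section $S$ is a finite set and $S_0\subset S$ has at least two points. A {\em weight} is a family $w=(w_{xy})$ of real numbers indexed by the unordered pairs of distinct points of $S$. For a Hilbert space $H$ and maps $u:S\to H$, $g:S_0\to H$, we write
$$
w[u]=\sum_{\{x,y\}}w_{xy}\|u(x)-u(y)\|^2,\qquad
\En(w,g)=\inf\{w[u]\,:\,u:S\to H,\ u=g\text{ on }S_0\}.
$$

\begin{lemma}\label{comparison}
Let $g_1:S_0\to H_1$ and $g_2:S_0\to H_2$ satisfy $\|g_2(x)-g_2(y)\|\leq M\|g_1(x)-g_1(y)\|$ for all $x,y\in S_0$. If $w\geq0$, then $\En(w,g_2)\leq M^2\En(w,g_1)$.
\end{lemma}
\begin{proof}
The map $g_1(x)\mapsto g_2(x)$ is well defined and $M$-Lipschitz, so it has an $M$-Lipschitz extension $T:H_1\to H_2$. If $u$ extends $g_1$, then $T\circ u$ extends $g_2$ and $w[T\circ u]\leq M^2w[u]$.
\end{proof}

Let $\mathcal P$ be the class of rational functions of the form
\begin{equation}\label{pick}
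e(t)=c_0+c_1t-\sum_{k}\frac{m_k}{\nu_k+t},\qquad c_0\in\R,\quad c_1>0,\quad m_k\geq0,\quad \nu_k>1,
\end{equation}
where the sum is finite and possibly empty. Each $e\in\mathcal P$ is holomorphic on $\C\setminus(-\infty,-1)$ and strictly increasing on $[-1,\infty)$. Moreover, $\operatorname{Im}e(t)$ has the same sign as $\operatorname{Im}t$.

\begin{lemma}\label{energypick}
Let $P,Q$ be strictly positive weights such that $P[\varphi]>Q[\varphi]$ for every nonzero $\varphi:S\to\R$ vanishing on $S_0$. If $g:S_0\to H$ is not constant, then $t\mapsto\En(P+tQ,g)$ coincides on $[-1,\infty)$ with a function in $\mathcal P$.
\end{lemma}
\begin{proof}
For $\varphi:S\to\R$ and a scalar or vector valued map $u$ on $S$, set
$$
w(\varphi,u)=\sum_{\{x,y\}}w_{xy}\,(\varphi(x)-\varphi(y))\,(u(x)-u(y)).
$$
The form $Q(\cdot,\cdot)$ is an inner product on the space of real functions vanishing on $S_0$. Choose a $Q$-orthonormal basis $(\varphi_k)$ of this space which diagonalizes $P(\cdot,\cdot)$. By hypothesis, $\nu_k:=P[\varphi_k]>1$.

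Let $g_0$ be any extension of $g$ to $S$, and put $\tilde g=g_0-\sum_k\varphi_k\,Q(\varphi_k,g_0)$. Then $\tilde g$ extends $g$ and $Q(\varphi_k,\tilde g)=0$ for all $k$. The extensions of $g$ are exactly the maps $u=\tilde g+\sum_k\varphi_kv_k$ with $v_k\in H$. With $p_k=P(\varphi_k,\tilde g)$ we have
$$
(P+tQ)[u]=P[\tilde g]+tQ[\tilde g]+\sum_k\left(2\langle p_k,v_k\rangle+(\nu_k+t)\|v_k\|^2\right).
$$
For $t\geq-1$, minimization in each $v_k$ gives \eqref{pick} with $c_0=P[\tilde g]$, $c_1=Q[\tilde g]$ and $m_k=\|p_k\|^2$. Finally, $c_1>0$ because $\tilde g$ is not constant.
\end{proof}

\section{Outer extensions of nearly optimal distortion in Hilbert spaces}\label{sectionhilbert}

We begin with the loss that cannot be avoided. The order of magnitude in the next result is due to \cite{MMMR}; we include a proof in order to have an explicit constant.

\begin{proposition}\label{lowerbound}
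Let $D>1$ and $r=(D-1)/(D+1)$. The map \eqref{threepoints} has distortion $D$, and each of its outer extensions has distortion at least $\sqrt{1+\pi^2/L(D)^2}$.
\end{proposition}
\begin{proof}
The three ratios of distances are $1$, $1$ and $(1+r)/(1-r)=D$. Let $F$ be an outer extension with $\alpha|s-t|\leq\|F(s)-F(t)\|\leq\beta|s-t|$, and let $L=L(D)=\log(1/r)$. On $[r,1]$ write $F=Re$, where $R(t)=\|F(t)\|\geq\alpha t$. The curve $e$ joins two antipodal points of the unit sphere, and $(R')^2+R^2\|e'\|^2=\|F'\|^2\leq\beta^2$ almost everywhere. Since $R(t)/t=1$ at both endpoints, integration by parts gives
$$
\int_r^1R'\,\frac{dt}{t}=\int_r^1\frac{R}{t^2}\,dt\geq\alpha L .
$$
By the Cauchy--Schwarz inequality, $\int_r^1(R')^2\,dt/t\geq\alpha^2L$. Therefore
$$
\pi^2\leq\left(\int_r^1\|e'\|\,dt\right)^2\leq L\int_r^1t\|e'\|^2\,dt\leq\frac{L}{\alpha^2}\int_r^1R^2\|e'\|^2\,\frac{dt}{t}\leq L^2\left(\frac{\beta^2}{\alpha^2}-1\right).\qedhere
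$$
\end{proof}

Let $\D$ be the open unit disc in $\C$. For $0<r<1$, the Gr\"otzsch modulus $\mu(r)$ is the number for which there is a conformal map
$$
\Psi:\D\setminus[0,r]\longrightarrow\{z:e^{-\mu(r)}<|z|<1\}.
$$
We choose $\Psi$ so that the outer boundary components correspond. By reflection, $\Psi$ extends holomorphically across the unit circle, which it maps bijectively onto itself. By symmetry, we may rotate $\Psi$ so that $\Psi(\bar z)=\overline{\Psi(z)}$, and then $\Psi$ permutes the two points $\pm1$. We will use the classical relations
\begin{equation}\label{mufacts}
\mu(r)\,\mu\left(\frac{1-r}{1+r}\right)=\frac{\pi^2}{2},\qquad
\log\frac1r<\mu(r)<\log\frac{2(1+\sqrt{1-r^2})}{r};
\end{equation}
see \cite[Chapter II, \S2]{LV} or \cite[Chapter 5]{AVV}. With $r=(D-1)/(D+1)$ they give
\begin{equation}\label{muD}
\mu(1/D)=\frac{\pi^2}{2\mu(r)}<\frac{\pi^2}{2L(D)}.
\end{equation}
The upper bound in \eqref{mufacts}, applied to $1/D$, gives $K(D)<\frac14\bigl(5D+3\sqrt{D^2-1}\bigr)<2D$. This proves \eqref{boundsK}.

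The next lemma is the step that takes us from $t\geq0$ to negative values of $t$.

\begin{lemma}\label{continuation}
Let $D>1$, $0<\tau<1$, and let $a,b\in\mathcal P$ satisfy
$$
a(-1)>0,\qquad b(-\tau)=0,\qquad b(t)\leq a(t)\leq D^2b(t)\quad\text{for all}\quad t\geq0 .
$$
Then $\tau^{-1/2}\leq K(D)$.
\end{lemma}
\begin{proof}
Put $h=a/b$ and $r=(D-1)/(D+1)$. By monotonicity, $h<0$ on $(-1,-\tau)$ and $h>0$ on $(-\tau,\infty)$. If $t$ is not real, then $a(t)$ and $b(t)$ lie in the same open half-plane, upper or lower, so that $h(t)\notin(-\infty,0]$. Thus the principal square root $\sqrt h$ is holomorphic, with positive real part, on $\Omega=\C\setminus(-\infty,-\tau]$. The function
$$
\omega=\frac{\sqrt h-1}{\sqrt h+1}
$$
maps $\Omega$ into $\D$. It maps $[0,\infty)$ into $[0,r]$, because $1\leq\sqrt h\leq D$ there.

Let $\zeta=x+iy$ and $t(\zeta)=-\tau\cosh^2\zeta$. If $0<y<\pi/2$, then $t(\zeta)$ is not real for $x\neq0$, and it belongs to $(-\tau,0)$ for $x=0$. If $y=\pi/2$, then $t(\zeta)=\tau\sinh^2x\geq0$. Hence
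$$
W(\zeta)=\omega(t(\zeta))
$$
is holomorphic on a neighbourhood of $\{0<y\leq\pi/2\}$. It takes values in $\D$, and it maps the line $y=\pi/2$ into $[0,r]$.

Define $U=\log|\Psi|$ on $\D\setminus[0,r]$ and $U=-\mu(r)$ on $[0,r]$. This function is continuous and negative on $\D$. It is harmonic off the slit and attains its minimum on the slit, so it is subharmonic. Consequently $U(W(\zeta))+2\mu(r)y/\pi$ is subharmonic and bounded above on the strip $0<y<\pi/2$. Its upper limit at every finite boundary point is at most $0$. The Phragm\'en--Lindel\"of principle yields
\begin{equation}\label{PL}
U(W(x+iy))\leq-\frac{2\mu(r)}{\pi}\,y\qquad\text{for}\quad 0<y<\frac\pi2 .
\end{equation}

Now let $x_0>0$ be given by $\cosh x_0=\tau^{-1/2}$. For $0<x<x_0$ we have $t(x)\in(-1,-\tau)$, so $h\circ t$ is holomorphic near $x$ and negative at $x$. On a small upper half-disc centred at $x$ we have $\sqrt{h\circ t}=\pm i\sqrt{-h\circ t}$, with a fixed sign. It follows that $W$ extends holomorphically across $(0,x_0)$, and that on this interval $|W|=1$ and $W\neq\pm1$. The same is then true of $\Psi\circ W$. We can therefore write
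$$
\Psi(W(x))=e^{i\theta(x)},\qquad 0<x<x_0,
$$
where $\theta$ is smooth and takes no value in $\pi\Z$. In particular, the range of $\theta$ lies in an interval of length $\pi$. On the other hand, the Cauchy--Riemann equations and \eqref{PL} give
$$
\theta'(x)=-\frac{\partial}{\partial y}\Big|_{y=0}\log|\Psi(W(x+iy))|\geq\frac{2\mu(r)}{\pi}.
$$
Hence $x_0\leq\pi^2/(2\mu(r))$, which equals $\mu(1/D)$ by \eqref{muD}.
\end{proof}

We can now prove our main result.

\begin{theorem}\label{mainhilbert}
Let $X,Y$ be Hilbert spaces, $E\subset X$ and $D>1$. Every map $f:E\to Y$ of distortion at most $D$ has an outer extension $F:X\to Y\oplus Z$ of distortion at most $K(D)=\cosh\mu(1/D)$.
\end{theorem}
\begin{proof}
After multiplying $f$ by a constant, we may assume that
\begin{equation}\label{normalization}
\|x-y\|\leq\|f(x)-f(y)\|\leq D\|x-y\|\quad\text{for all}\quad x,y\in E .
\end{equation}
We first deal with finite sets.

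\begin{lemma}\label{finite}
Let $S\subset X$ be a finite set such that $S_0=S\cap E$ has at least two points, and let $K>K(D)$. Then there is a map $u:S\to Y\oplus\ell_2$ of distortion at most $K$ with $u=(f,0)$ on $S_0$.
\end{lemma}
\begin{proof}
Call $u:S\to Y\oplus\ell_2$ {\em admissible} if $u=(\lambda f,0)$ on $S_0$ for some $\lambda\geq0$. Let $\mathcal C$ be the set of the arrays $(\|u(x)-u(y)\|^2)_{\{x,y\}}$ with $u$ admissible.

The set $\mathcal C$ is a convex cone. It is clearly stable under multiplication by nonnegative numbers. If $u_1,u_2$ are admissible, with constants $\lambda_1,\lambda_2$, then the sum of their arrays is the array of $u_1\oplus u_2$. A rotation of $Y\oplus Y$ takes $(\lambda_1f,\lambda_2f)$ to $(\lambda f,0)$, where $\lambda^2=\lambda_1^2+\lambda_2^2$. After this rotation, the components of $u_1\oplus u_2$ other than the first one vanish on $S_0$ and take values in a finite-dimensional space. Embedding that space isometrically in $\ell_2$, we obtain an admissible map with the same array.

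It is enough to show that $\mathcal C$ meets the open box
$$
\mathcal O=\{\xi\,:\,\|x-y\|^2<\xi_{xy}<K^2\|x-y\|^2\text{ for all }\{x,y\}\}.
$$
Indeed, a corresponding admissible map $u$ has $\lambda>0$, and $u/\lambda$ is as required.

Suppose that $\mathcal C\cap\mathcal O=\emptyset$. Then there is a weight $w\neq0$ such that $\sum w_{xy}\xi_{xy}$ is nonnegative on $\mathcal C$ and nonpositive on $\mathcal O$. Write $w=w^+-w^-$ for its decomposition into positive and negative parts, and $\id$ for the inclusion of $S$, or of $S_0$, in $X$. Taking the supremum over $\mathcal O$, we get
$$
K^2w^+[\id]\leq w^-[\id].
$$
In particular $w^-[\id]>0$, since otherwise $w=0$. Fix $K'$ with $K(D)<K'<K$, and set $P_{xy}=w^+_{xy}+2\gamma$ and $Q_{xy}=w^-_{xy}+\gamma$. If $\gamma>0$ is small enough, then
\begin{equation}\label{obstruction1}
(K')^2P[\id]<Q[\id].
\end{equation}
Moreover, for every admissible $u$,
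\begin{equation}\label{obstruction2}
(P-Q)[u]\geq\gamma\sum_{\{x,y\}}\|u(x)-u(y)\|^2 .
\end{equation}

Applying \eqref{obstruction2} to maps with $\lambda=0$ and one-dimensional range, we see that $P,Q$ satisfy the hypothesis of Lemma \ref{energypick}. So there are $a,b\in\mathcal P$ such that
$$
a(t)=\En(P+tQ,f|_{S_0}),\qquad b(t)=\En(P+tQ,\id)\qquad\text{for}\quad t\geq-1 .
$$
Applying \eqref{obstruction2} with $\lambda=1$, and keeping on the right only one pair of points of $S_0$, we get $a(-1)>0$. For $t\geq0$ the weight $P+tQ$ is nonnegative, so \eqref{normalization} and Lemma \ref{comparison} give
$$
b(t)\leq a(t)\leq D^2b(t).
$$
Next, $b(0)\geq D^{-2}a(0)>0$, while \eqref{obstruction1} gives
$$
b\bigl(-(K')^{-2}\bigr)\leq P[\id]-(K')^{-2}Q[\id]<0 .
$$
Hence $b(-\tau)=0$ for some $\tau$ with $0<\tau<(K')^{-2}<1$. By Lemma \ref{continuation}, $K'<\tau^{-1/2}\leq K(D)$. This contradicts the choice of $K'$.
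\end{proof}

It remains to pass to the limit. Fix distinct points $x_0,x_1\in E$. Consider the pairs $\sigma=(S,K)$, where $S\subset X$ is a finite set containing $x_0$ and $x_1$, and $K(D)<K\leq K(D)+1$. Direct them by letting $S$ increase and $K$ decrease, and let $\mathcal U$ be an ultrafilter containing all the tails. Lemma \ref{finite} provides maps $u_\sigma$ and numbers $\alpha_\sigma>0$ with
$$
\alpha_\sigma\|x-y\|\leq\|u_\sigma(x)-u_\sigma(y)\|\leq K\alpha_\sigma\|x-y\|\quad\text{for}\quad x,y\in S.
$$
Testing with $x_0,x_1$ shows that $(K(D)+1)^{-1}\leq\alpha_\sigma\leq D$. Put $u_\sigma=0$ off $S$. For each $x\in X$ the family $(u_\sigma(x))_\sigma$ is bounded, so it defines a point $F(x)$ of the ultrapower $(Y\oplus\ell_2)_{\mathcal U}$. This ultrapower is a Hilbert space, and it contains $Y$ as the closed subspace of constant families. Let $Z$ be the orthogonal complement of $Y$. Then $F=(f,0)$ on $E$, and with $\alpha=\lim_{\mathcal U}\alpha_\sigma>0$ we have
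$$
\alpha\|x-y\|\leq\|F(x)-F(y)\|\leq K(D)\,\alpha\|x-y\|\quad\text{for all}\quad x,y\in X.\qedhere
$$
\end{proof}

\section{Outer extensions with finitely many additional dimensions}\label{sectioneuclidean}

In this section $X=\R^n$, with Euclidean norm $|\cdot|$. We show that the space $Z$ can be replaced by a finite-dimensional one at an arbitrarily small cost. The natural first step is to smooth the extension away from $E$, but convolution alone may destroy the lower bound. For this reason we also record all the translates of the smoothed map over a somewhat larger cube.

\begin{proposition}\label{reduction}
For every $n\geq1$ and $\delta>0$ there is an integer $N=N(n,\delta)$ with the following property. Let $Y,Z$ be Hilbert spaces and $\emptyset\neq E\subset\R^n$. Suppose that $F:\R^n\to Y\oplus Z$ satisfies $F(E)\subset Y$ and
$$
\alpha|x-y|\leq\|F(x)-F(y)\|\leq|x-y|\quad\text{for all}\quad x,y\in\R^n,
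$$
where $0<\alpha\leq1$. Then there is $G:\R^n\to Y\oplus\R^N$ such that $G=F$ on $E$ and
$$
(\alpha-\delta)|x-y|\leq\|G(x)-G(y)\|\leq(1+\delta)|x-y|\quad\text{for all}\quad x,y\in\R^n.
$$
\end{proposition}
\begin{proof}
We may assume that $E$ is closed. Put $d(x)=\dist(x,E)$ and fix $0<\eta<1/2$. The letter $C$ denotes constants depending only on $n$.

Let $\phi$ be a smooth probability density supported in the unit ball, and set
$$
g(z,s)=\int F(z+sv)\,\phi(v)\,dv,\qquad z\in\R^n,\quad s\geq0 .
$$
Then $g$ is $1$-Lipschitz in each of its two variables and $\|g(z,s)-F(z)\|\leq s$. For $s>0$ it is smooth and $\|D^2g(z,s)\|\leq C/s$; to see this, differentiate the kernel twice and subtract the constant $F(z)$ from $F$.

Let $I=[0,1]^n$ and $\mathcal H=L^2(I;Y\oplus Z)$. We identify $Y$ with the subspace of constant $Y$-valued functions. Define $\Gamma:\R^n\times[0,\infty)\to\mathcal H$ by
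$$
\Gamma(x,\rho)(\xi)=g(x+\rho\xi,\eta^2\rho),\qquad\xi\in I .
$$
This map is $1$-Lipschitz in $x$ and $C$-Lipschitz in $\rho$. For $\rho>0$ it is smooth, with $\|D^2\Gamma(x,\rho)\|\leq C/(\eta^2\rho)$.

\begin{lemma}\label{averaging}
We have $\|\Gamma(x,\rho)-\Gamma(y,\rho)\|\geq(\alpha-C\eta)|x-y|$ for all $x,y\in\R^n$ and $\rho\geq0$.
\end{lemma}
\begin{proof}
Write $g_0=g(\cdot,\eta^2\rho)$ and $h=y-x$. For all $z\in\R^n$ and $|v|\geq\eta\rho$,
\begin{equation}\label{largescale}
\|g_0(z+v)-g_0(z)\|\geq\alpha|v|-2\eta^2\rho\geq(\alpha-2\eta)|v| .
\end{equation}
This settles the case $|h|\geq\eta\rho$. If $0<|h|<\eta\rho$, choose an integer $M$ with $\eta\rho\leq M|h|\leq2\eta\rho$, and put $q(z)=\|g_0(z+h)-g_0(z)\|$. By \eqref{largescale} and the triangle inequality,
$$
\frac1M\sum_{j=0}^{M-1}q(z+jh)\geq(\alpha-2\eta)|h| .
$$
We average this over $z\in x+\rho I$. Since $0\leq q\leq|h|$ and $|jh|\leq2\eta\rho$, the means of $q$ over the cubes $x+\rho I$ and $x+jh+\rho I$ differ by at most $2n\eta|h|$. So the mean of $q$ over $x+\rho I$ is at least $(\alpha-C\eta)|h|$. Its quadratic mean over this cube, which is $\|\Gamma(x,\rho)-\Gamma(y,\rho)\|$, is not smaller.
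\end{proof}

Let $F_1(x)=\Gamma(x,\eta d(x))$. Then $F_1=F$ on $E$. Since $d$ is $1$-Lipschitz, Lemma \ref{averaging} gives
\begin{equation}\label{F1}
(\alpha-C\eta)|x-y|\leq\|F_1(x)-F_1(y)\|\leq(1+C\eta)|x-y| .
\end{equation}
Let $\Phi$ be the component of $\Gamma$ in $Y^\perp\subset\mathcal H$, and let $\psi(x)=\Phi(x,\eta d(x))$ be that of $F_1$. The map $\psi$ is $C$-Lipschitz and vanishes on $E$, so $\|\psi\|\leq Cd$.

\begin{lemma}\label{localization}
There are an integer $N$, depending only on $n$ and $\eta$, and a map $\tilde\psi:\R^n\to\R^N$ vanishing on $E$, such that
\begin{equation}\label{goal}
\Bigl|\,|\tilde\psi(x)-\tilde\psi(y)|-\|\psi(x)-\psi(y)\|\,\Bigr|\leq C\eta|x-y|\quad\text{for all}\quad x,y\in\R^n.
\end{equation}
\end{lemma}
\begin{proof}
Let $\kappa(s)=\cos(\pi s/2)$ for $|s|\leq1$ and $\kappa(s)=0$ otherwise. The map $s\mapsto(\kappa(s-j))_{j\in\Z}$ is $\frac\pi2$-Lipschitz and takes values in the unit sphere of $\ell_2(\Z)$. For $i=(j,k)\in\Z\times\Z^n$ and $x\notin E$, define
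$$
R_j=\eta^{-1}e^{(j+1)/\eta},\qquad
\chi_i(x)=\kappa(\eta\log d(x)-j)\prod_{l=1}^n\kappa\left(\frac{x_l}{R_j}-k_l\right).
$$
Then $\sum_i\chi_i(x)^2=1$. If the first factor does not vanish at $x$, then
\begin{equation}\label{support}
\eta e^{-2/\eta}R_j<d(x)<\eta R_j .
\end{equation}
For $0<d(y)\leq d(x)$ we have
\begin{equation}\label{slow}
\Bigl(\sum_i|\chi_i(x)-\chi_i(y)|^2\Bigr)^{1/2}\leq C\eta\,\frac{|x-y|}{d(y)} .
\end{equation}
Indeed, changing $x$ to $y$ in the first factor contributes at most $C\eta\log(d(x)/d(y))\leq C\eta|x-y|/d(y)$. Changing it afterwards in the product contributes at most $C|x-y|\max_j R_j^{-1}$, the maximum being over those $j$ for which the first factor does not vanish at $y$. For these $j$ we have $R_j>d(y)/\eta$ by \eqref{support}.

Call a pair $(x,y)$ {\em close} if
$$
x\notin E,\qquad\eta d(x)\leq d(y)\leq d(x),\qquad|x-y|\leq d(x)/\eta .
$$
If $(x,y)$ is close and $\chi_i(x)\neq0$, then by \eqref{support} both $(x,\eta d(x))$ and $(y,\eta d(y))$ belong to the box
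$$
B_i=\bigl\{(z,\rho)\,:\,|z-R_jk|_\infty\leq2R_j,\ \ \eta^3e^{-2/\eta}R_j\leq\rho\leq R_j\bigr\}.
$$
Choose a $cR_j$-net in $B_i$, where $c>0$ is small and depends only on $n$ and $\eta$. Let $V_i\subset Y^\perp$ be spanned by the values of $\Phi$ and of its first partial derivatives at the points of the net, and let $\Pi_i$ be the orthogonal projection onto $V_i$. We can arrange that $\dim V_i\leq N_0$, with $N_0$ depending only on $n$ and $\eta$. If $c$ is small enough, the bounds on $D\Gamma$ and $D^2\Gamma$ give
$$
\|\Phi(z,\rho)-\Pi_i\Phi(z,\rho)\|\leq\rho,\qquad\|D\Phi(z,\rho)-\Pi_iD\Phi(z,\rho)\|\leq\eta\qquad\text{on }B_i .
$$
Since $B_i$ is convex, it follows that whenever $\chi_i(x)\neq0$ and $(x,y)$ is close,
\begin{equation}\label{projection}
\|\psi(x)-\Pi_i\psi(x)\|\leq\eta d(x),\qquad
\|(\id-\Pi_i)(\psi(x)-\psi(y))\|\leq2\eta|x-y| .
\end{equation}
Note that $(x,x)$ is close for every $x\notin E$, so the first inequality holds whenever $\chi_i(x)\neq0$.

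Divide the indices $i\in\Z^{n+1}$ into their $3^{n+1}$ classes modulo $3$. We claim that if $(x,y)$ is close, $\chi_i(x)\neq0$, $\chi_{i'}(y)\neq0$, and $i,i'$ are in the same class, then $i=i'$. Indeed, $|j-j'|<2+\eta\log(1/\eta)<3$, so $j=j'$. Then $|k_l-k_l'|<2+|x-y|/R_j<3$ for each $l$, so $k=k'$. The claim also applies to $(x,x)$ and $(y,y)$. Thus each class contains at most one index $i$ for which $\chi_i(x)$ or $\chi_i(y)$ is nonzero.

Take linear isometric embeddings $J_i:V_i\to\R^{N_0}$, and let $N=3^{n+1}N_0$. Define $\tilde\psi=0$ on $E$, and
$$
\tilde\psi(x)=\Bigl(\,\sum_{i\in\Lambda}\chi_i(x)\,J_i\Pi_i\psi(x)\Bigr)_{\Lambda}\in\R^N\qquad\text{for}\quad x\notin E,
$$
where $\Lambda$ runs over the classes. Then $|\tilde\psi(x)|^2=\sum_i\chi_i(x)^2\|\Pi_i\psi(x)\|^2$ off $E$. By \eqref{projection},
\begin{equation}\label{norms}
\|\psi(x)\|-\eta d(x)\leq|\tilde\psi(x)|\leq\|\psi(x)\|\leq Cd(x)\quad\text{for all}\quad x\in\R^n .
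\end{equation}
To prove \eqref{goal} we may assume that $d(y)\leq d(x)$. There are three cases.

\noindent{\bf Case 1.} The pair $(x,y)$ is close. By the claim,
$$
|\tilde\psi(x)-\tilde\psi(y)|^2=\sum_i\bigl\|\chi_i(x)\,\Pi_i(\psi(x)-\psi(y))+(\chi_i(x)-\chi_i(y))\,\Pi_i\psi(y)\bigr\|^2 .
$$
By \eqref{projection}, the $\ell_2$-norm of the family of first summands differs from $\|\psi(x)-\psi(y)\|$ by at most $2\eta|x-y|$. By \eqref{slow} and \eqref{norms}, the family of second summands has $\ell_2$-norm at most $C\eta|x-y|$.

\noindent{\bf Case 2.} We have $d(x)\leq\eta|x-y|$. By \eqref{norms}, the values of $\psi$ and $\tilde\psi$ at $x$ and $y$ all have norm at most $C\eta|x-y|$.

\noindent{\bf Case 3.} We have $d(y)<\eta d(x)$. Then $|x-y|\geq d(x)/2$. By \eqref{norms}, $\psi(y)$ and $\tilde\psi(y)$ have norm at most $C\eta|x-y|$, and the norms of $\psi(x)$ and $\tilde\psi(x)$ differ by at most $2\eta|x-y|$.

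In each case \eqref{goal} follows.
\end{proof}

Let $G$ be obtained from $F_1$ by keeping its $Y$-component and replacing $\psi$ with $\tilde\psi$. Then $G=F$ on $E$. By \eqref{goal}, $\|G(x)-G(y)\|$ and $\|F_1(x)-F_1(y)\|$ differ by at most $C\eta|x-y|$. In view of \eqref{F1}, it suffices to take $\eta$ small in terms of $n$ and $\delta$.
\end{proof}

\begin{theorem}\label{maineuclidean}
Let $n\geq1$, $D>1$ and $K>K(D)$. There is an integer $N=N(n,D,K)$ such that, for all $m\geq1$ and $E\subset\R^n$, every map $f:E\to\R^m$ of distortion at most $D$ has an outer extension $\R^n\to\R^{m+N}$ of distortion at most $K$.
\end{theorem}
\begin{proof}
Let $F$ be given by Theorem \ref{mainhilbert}. After multiplying $f$ and $F$ by a constant, $F$ satisfies the hypothesis of Proposition \ref{reduction} with $\alpha=1/K(D)$. Apply that proposition with $\delta\in(0,\alpha)$ so small that $(1+\delta)/(\alpha-\delta)\leq K$.
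\end{proof}

Since the first inequality in \eqref{boundsK} is strict, we may take its right-hand side as $K$. This gives the answer to the problem of \cite{MMMR}.

\begin{corollary}
Let $0<\varepsilon\leq1/2$ and $E\subset\R^n$. Every map $f:E\to\R^m$ of distortion at most $1+\varepsilon$ has an outer extension $\R^n\to\R^{m+N}$, with $N=N(n,\varepsilon)$, of distortion at most
$$
\cosh\frac{\pi^2}{2\log(1+2/\varepsilon)}\leq1+\frac{C_0}{\log^2(1/\varepsilon)},
$$
where $C_0$ is an absolute constant. By Proposition \ref{lowerbound}, this order in $\varepsilon$ is optimal.
\end{corollary}

\section{Final comments}

Our results determine the order of the optimal distortion, but not its exact value. For $D$ near $1$ there remains the gap between the two constants in \eqref{twoconstants}. For large $D$, Proposition \ref{lowerbound} and Theorem \ref{mainhilbert} place the optimal distortion between $(\pi/2+o(1))D$ and $2D$. In that range the gain over earlier work is small. If $f$ satisfies \eqref{normalization}, and $T_1$, $T_2$ are Kirszbraun extensions of $f$ and $f^{-1}$, then the map $x\mapsto(T_1(x),x-T_2(T_1(x)))$, which is the construction of \cite{MMMR} with a different weight on the second component, already has distortion $2D+O(1)$.

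The integer $N$ in Theorem \ref{maineuclidean} does not depend on $m$ or on $E$, but it is very large. The extensions of distortion $3D$ in \cite{MMMR} use only $n$ additional dimensions. We do not know whether \eqref{order} can be achieved with $O(n)$ of them.

Finally, the proof of Theorem \ref{mainhilbert} is not constructive. On a finite set, the existence of the map in Lemma \ref{finite} is a semidefinite feasibility problem for its Gram matrix. It would be interesting to have a formula on the whole space, as explicit as that of Theorem \ref{jets}, which produces nearly isometric outer extensions.

\end{document}
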